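# A Short Proof for the Evaluation of Answer Set Backdoors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Answer Set Programming (ASP) represents a problem by a disjunctive logic program whose answer sets are the solutions. Reasoning with such programs is hard in general. Fichte and Szeider showed that it becomes fixed-parameter tractable once a strong backdoor into an enumerable class of normal programs is given. Their proof has two independent parts: one shows that every answer set occurs in a short list of candidates, and a longer one justifies a test for these candidates.

In this paper we obtain both parts from a single lemma about minimal models of negation-free programs. The proof covers the theorem in full and bounds the dependence on the backdoor size $k$ by $3^k$. It also extends to certain target classes that allow disjunction.

## 1 Introduction

*Answer Set Programming* (ASP) is a form of declarative problem solving based on the stable-model semantics of logic programs [9]. For disjunctive programs, deciding whether an answer set exists is $\Sigma_2^P$-complete, and even recognizing an answer set is co-NP-hard [4]. For some classes, such as Horn and stratified programs [1], all answer sets can be listed in polynomial time.

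A *strong backdoor* is a set of atoms such that every way of fixing their truth values moves the program into a chosen target class. The central result of Fichte and Szeider [5, Theorem 3.1] concerns target classes of normal programs whose answer sets can be listed in polynomial time. It states that the standard ASP problems are fixed-parameter tractable in the size of a given backdoor into any such class. Their tractability results for Horn and acyclicity-based classes combine this theorem with algorithms for finding backdoors. We are concerned only with the theorem itself.

### 1.1 Contribution

We give a short proof of this theorem. The idea is that *generating candidates and testing them rest on the same fact*: a minimal model of a negation-free program is recovered by guessing its part inside the backdoor and solving what remains. We apply this fact twice to the Gelfond–Lifschitz reduct $P^M$.

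- Applied to $M$ itself, it shows that every answer set is a candidate.
- Applied to a minimal model inside $M$, it shows that a short list contains a witness against $M$ whenever $M$ is a non-minimal model.

The earlier proof treats these as separate lemmas [5, Lemmas 3.2 and 3.3]. For the second, it introduces a third kind of reduct and removes tautological rules. It then builds a truth assignment for each rule to show that the new reduct is Horn, and verifies a checking procedure by a case analysis. Our proof needs none of these steps. It uses only the two reducts that occur in the statement of the theorem, and its only external ingredient is the linear-time algorithm for Horn programs.

The algorithm remains essentially that of [5]. We bound its running time by $O(3^k n^{c+1})$ in place of $O(4^k n^{c+1})$, through a finer count that would apply to the original as well. Since normality enters our proof at just one point, we can also replace it by a closure property of the target class.

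### 1.2 Background and Related Work

*Backdoors.* Williams, Gomes, and Selman [14] introduced backdoors for satisfiability and constraint satisfaction. Fichte and Szeider [5] defined them for ASP, generalizing a reduct of Gottlob, Scarcello, and Sideri [10]. We take from [5] the definitions, the set of candidates, and the idea of testing a candidate by one Horn computation for each subset of its backdoor atoms. The minimality test of [5] is proved again, along the same lines, in [6]. Later work treats backdoor trees [7] and default logic [8].

*Minimal Models.* Lonc and Truszczyński [12, Section 3] show that a minimal model of a CNF formula stays minimal when some variables are fixed in agreement with it. Our Lemma 3.1 is a variant of this fact, for a reduct that also discards all rules whose heads lie in the backdoor. The count that gives $3^k$ appears in their analysis of exhaustive search. Koch and Leone [11] test stability in another way, by a translation to unsatisfiability, which we do not need.

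### 1.3 Paper Organization

Section 2 fixes notation. Section 3 contains the complete proof. Section 4 considers target classes with disjunction and is not needed for the main theorem.

## 2 Preliminaries

### 2.1 Answer Set Programming

A *rule* $r$ consists of three finite sets of atoms: the *head* $H(r)$, the *positive body* $B^+(r)$, and the *negative body* $B^-(r)$. It is written
$$x_1\vee\dots\vee x_l\leftarrow y_1,\dots,y_m,\neg z_1,\dots,\neg z_p .$$
A *program* $P$ is a finite set of rules, and $\mathrm{at}(P)$ is its set of atoms. Between programs, $\subseteq$ means ordinary set inclusion. A program is *normal* if all its heads have at most one atom, and *negation-free* if all its negative bodies are empty.

A set $S$ of atoms *violates* $r$ if $B^+(r)\subseteq S$ and $S$ is disjoint from $H(r)\cup B^-(r)$. It is a *model* of $P$ if it violates no rule of $P$. Minimality of models refers to inclusion. Every model contains a minimal one, and minimal models are subsets of $\mathrm{at}(P)$.

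The *Gelfond–Lifschitz reduct* of $P$ under a set $M$ of atoms is
$$P^M=\{\,H(r)\leftarrow B^+(r) \;:\; r\in P,\ B^-(r)\cap M=\emptyset\,\}.$$
The set $M$ is an *answer set* of $P$ if it is a minimal model of $P^M$. We write $\mathrm{AS}(P)$ for the set of answer sets.

**Lemma 2.1** ([2, 13]). *A negation-free program in which every head has exactly one atom has a unique minimal model, and this model can be computed in linear time.*

### 2.2 ASP Problems

As in [5], the family $\mathit{AspFull}$ consists of the following problems for a given program $P$.

- **Checking:** is a given set $M\subseteq\mathrm{at}(P)$ an answer set?
- **Consistency:** is there an answer set?
- **Brave Reasoning** and **Skeptical Reasoning:** does a given atom lie in some answer set, respectively in all of them?
- **Counting** and **Enum:** count, respectively list, the answer sets.

### 2.3 Parameterized Complexity

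A problem with input size $n$ and parameter $k$ is *fixed-parameter tractable* if it can be solved in time $f(k)\,n^{O(1)}$ for a computable function $f$; see [3].

## 3 Answer Set Backdoors

Throughout this section $X$ is a finite set of atoms. We represent a truth assignment on $X$ by the set $Y\subseteq X$ of atoms that it makes true.

### 3.1 Strong Backdoors

The following definitions are those of [5], restated in this notation.

**Definition 3.1.** A rule $r$ *survives* $Y\subseteq X$ if

1. $H(r)\cap Y=\emptyset$ and $H(r)\not\subseteq X$,
2. $B^+(r)\cap X\subseteq Y$, and
3. $B^-(r)\cap Y=\emptyset$.

Let $r-X$ be the rule $r$ with the atoms of $X$ deleted from its head and both bodies. The *truth assignment reduct* of $P$ is
$$P_Y=\{\,r-X \;:\; r\in P \text{ survives } Y\,\}.$$

**Definition 3.2.** Let $\mathcal C$ be a class of programs. The set $X$ is a *strong $\mathcal C$-backdoor* of $P$ if $P_Y\in\mathcal C$ for every $Y\subseteq X$. The class $\mathcal C$ is *enumerable* if $\mathrm{AS}(Q)$ can be listed in polynomial time for $Q\in\mathcal C$.

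**Example 3.1.** Let $P=\{\,a\vee x\leftarrow;\ \ a\leftarrow x,\neg b;\ \ b\leftarrow a,\neg x\,\}$ and $X=\{x\}$. Then $P_\emptyset=\{a\leftarrow;\ b\leftarrow a\}$ and $P_{\{x\}}=\{a\leftarrow\neg b\}$. So $X$ is a strong backdoor into the class of stratified programs. ⊣

### 3.2 Backdoor Evaluation

We first compare the two orders in which the reducts can be applied.

**Observation 3.1.** *If $Y\subseteq M\cap X$, then $(P^M)_Y\subseteq (P_Y)^{M\setminus X}$. Equality holds if $Y=M\cap X$.*

*Proof.* Each program consists of the rules $H(r)\setminus X\leftarrow B^+(r)\setminus X$, where $r\in P$ satisfies Conditions 1 and 2 and one further condition. For the first program, $B^-(r)$ must be disjoint from $M$. For the second, it must be disjoint from $Y\cup(M\setminus X)$. The latter set is contained in $M$, and equals $M$ if $Y=M\cap X$. □

The next lemma is the only place where we relate the models of a program to those of its truth assignment reducts. It requires no assumption on $X$.

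**Lemma 3.1.** *Let $N$ be a minimal model of a negation-free program $Q$, and let $Y=N\cap X$. Then $N\setminus X$ is a minimal model of $Q_Y$.*

*Proof.* Let $Y\subseteq S\subseteq N$, so that $S\cap X=Y$.

Every rule $r\in Q$ that $S$ violates survives $Y$. Indeed, $H(r)\cap S=\emptyset$ and $B^+(r)\subseteq S$ give $H(r)\cap Y=\emptyset$ and $B^+(r)\cap X\subseteq Y$. As $N$ does not violate $r$, the head $H(r)$ contains an atom of $N\setminus S$, and this atom lies outside $X$.

By Conditions 1 and 2, $S$ violates a surviving rule $r$ exactly when $S\setminus X$ violates $r-X$. Hence $S$ is a model of $Q$ if and only if $S\setminus X$ is a model of $Q_Y$. The former holds precisely for $S=N$, and $S\setminus X$ ranges over all subsets of $N\setminus X$. □

We can now prove the theorem of Fichte and Szeider.

**Theorem 3.1.** *Let $\mathcal C$ be an enumerable class of normal programs. Given a program $P$ and a strong $\mathcal C$-backdoor $X$ of $P$, every problem in $\mathit{AspFull}$ is fixed-parameter tractable for the parameter $k=|X|$.*

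*More precisely, let $n$ be the input size, and suppose that answer sets in $\mathcal C$ can be listed in time $O(n^c)$ with $c\ge1$. Then $\mathrm{AS}(P)$ can be listed without repetition in time $O(3^k n^{c+1})$, and Checking takes time $O(2^k n)$.*

*Proof. Generating.* Let $M\in\mathrm{AS}(P)$ and $Y=M\cap X$. By Lemma 3.1 with $Q=P^M$, the set $M\setminus X$ is a minimal model of $(P^M)_Y$. By Observation 3.1 this program equals $(P_Y)^{M\setminus X}$, so $M\setminus X\in\mathrm{AS}(P_Y)$. Thus every answer set of $P$ is among the *candidates*
$$Y\cup L,\qquad Y\subseteq X,\quad L\in \mathrm{AS}(P_Y).$$

*Testing.* Let $M$ be any finite set of atoms and let $Z\subseteq M\cap X$. Every head in $P_Z$ has exactly one atom, by normality and Condition 1. By Observation 3.1 the same holds in $(P^M)_Z$, which therefore has a unique minimal model $L_Z$ by Lemma 2.1.

By Lemma 3.1, again with $Q=P^M$, every minimal model $N\subseteq M$ of $P^M$ equals $Z\cup L_Z$ for $Z=N\cap X$. Since every model contains a minimal one, we obtain:

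> $(\ast)$ $M\in\mathrm{AS}(P)$ if and only if $M$ is a model of $P^M$ and no set $Z\cup L_Z$ with $Z\subseteq M\cap X$ is a model of $P^M$ properly contained in $M$.

*Running time.* By Lemma 2.1 we can decide $(\ast)$ in time $O(2^{|M\cap X|}n)$, which settles Checking. For each $Y\subseteq X$ we list $O(n^c)$ candidates in time $O(n^c)$. Each of them meets $X$ exactly in $Y$, since no atom of $X$ occurs in $P_Y$. So no candidate is repeated, and testing them all takes time
$$\sum_{Y\subseteq X}O\big(n^c\cdot 2^{|Y|}n\big)=O(3^k n^{c+1}).$$
The candidates that pass are exactly the answer sets, and the remaining problems can be answered from this list. □

*Remark.* The program $P$ may contain constraints and tautological rules, and $\mathcal C$ need not be closed under any operation.

**Example 3.2.** The program of Example 3.1 has the candidates $\{a,b\}$ and $\{a,x\}$.

For $M=\{a,b\}$ we have $P^M=\{a\vee x\leftarrow;\ b\leftarrow a\}$, and $M$ is a model. The only choice is $Z=\emptyset$, which gives $L_Z=M$. So $M$ is an answer set.

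For $M=\{a,x\}$ we have $P^M=\{a\vee x\leftarrow;\ a\leftarrow x\}$. Now $Z=\emptyset$ gives $L_Z=\{a\}$, a smaller model of $P^M$. So $M$ is rejected. ⊣

## 4 Target Classes with Disjunction

Normality served only to compute the minimal models of $(P^M)_Z$. The target class itself can do this if it has the following property.

**Definition 4.1.** A class $\mathcal C$ is *reduct-closed* if, for every $Q\in\mathcal C$ and every set $M$ of atoms, all subsets of $Q^M$ belong to $\mathcal C$.

**Theorem 4.1.** *Let $\mathcal C$ be enumerable and reduct-closed. Then every problem in $\mathit{AspFull}$ is fixed-parameter tractable in the size of a given strong $\mathcal C$-backdoor. With $n$, $k$, and $c$ as above, $\mathrm{AS}(P)$ can be listed in time $O(3^k n^{2c+1})$.*

*Proof.* The generating step is unchanged. In the testing step, Observation 3.1 gives $(P^M)_Z\in\mathcal C$. This program is negation-free, so its minimal models are its answer sets and can be listed in time $O(n^c)$. If $L_Z$ ranges over all of them, then $(\ast)$ follows from Lemma 3.1 as before. Each $Z$ now costs $O(n^{c+1})$. □

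**Example 4.1.** The negation-free programs with at most one rule that has several head atoms form a reduct-closed class. We show that it is enumerable.

Let $Q$ be such a program, $D$ its set of rules with exactly one head atom, and $N$ a minimal model of $Q$. If $N$ contains a head atom $a$ of the exceptional rule, put $D'=D\cup\{a\leftarrow\}$. Otherwise put $D'=D$. The minimal model of $D'$ is contained in $N$ and is a model of $Q$, so it equals $N$. It therefore suffices to compute this model for each of the linearly many choices of $D'$, and to keep the inclusion-minimal ones among those that are models of $Q$.

The program $\{a_1\vee\dots\vee a_m\leftarrow\}$ has an empty backdoor into this class. Each of its strong backdoors into a class of normal programs has at least $m-1$ atoms. ⊣

Enumerability alone is not enough. We show this with the saturation technique of Eiter and Gottlob [4].

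**Proposition 4.1.** *There is an enumerable class $\mathcal C$ for which Checking is co-NP-hard even when a strong $\mathcal C$-backdoor of size one is given.*

*Proof.* Let $\mathcal C$ consist of the programs $Q$ in which all bodies are empty, all heads are non-empty, and $a\leftarrow$ is a rule for every $a\in\mathrm{at}(Q)$. The only answer set of such a program is $\mathrm{at}(Q)$.

Given a CNF formula $F$, take an atom $w$ and an atom $a_\ell$ for each literal $\ell$ over the variables of $F$. Let $P$ consist of the rules

- $a_v\vee a_{\bar v}\leftarrow$ for each variable $v$,
- $a_\ell\leftarrow w$ and $a_\ell\leftarrow\neg w$ for each literal $\ell$, and
- $w\leftarrow a_{\bar\ell_1},\dots,a_{\bar\ell_j}$ for each clause $\{\ell_1,\dots,\ell_j\}$.

For $X=\{w\}$, both truth assignment reducts lie in $\mathcal C$. The set $M=\mathrm{at}(P)$ is a model of $P^M$.

A model of $P^M$ properly contained in $M$ must omit $w$. It then contains $a_v$ or $a_{\bar v}$ for each variable $v$, and it does not contain the whole body of any clause rule. Choosing one such atom for each variable yields a satisfying assignment of $F$. Conversely, the atoms of the true literals of a satisfying assignment form such a model. Hence $M\in\mathrm{AS}(P)$ if and only if $F$ is unsatisfiable. □

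## 5 Summary and Future Work

We have derived the evaluation theorem for answer set backdoors from one lemma, used once to generate candidates and once to test them. The same proof applies to every enumerable reduct-closed target class, whereas enumerability alone does not suffice unless P = NP.

Two questions remain. The first is whether the base $3$ can be lowered. For $X=\mathrm{at}(P)$ this would improve on exhaustive search for arbitrary disjunctive programs (compare [12]). The second is which reduct-closed classes with disjunction admit fixed-parameter tractable backdoor detection.

## References

[1] K. R. Apt, H. A. Blair, and A. Walker. Towards a theory of declarative knowledge. In *Foundations of Deductive Databases and Logic Programming*, pages 89–148, 1988.

[2] W. F. Dowling and J. H. Gallier. Linear-time algorithms for testing the satisfiability of propositional Horn formulae. *J. Logic Programming*, 1(3):267–284, 1984.

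[3] R. G. Downey and M. R. Fellows. *Parameterized Complexity*. Springer, 1999.

[4] T. Eiter and G. Gottlob. On the computational cost of disjunctive logic programming: Propositional case. *Ann. Math. Artif. Intell.*, 15(3–4):289–323, 1995.

[5] J. K. Fichte and S. Szeider. Backdoors to tractable answer set programming. *Artificial Intelligence*, 220:64–103, 2015. Preliminary version in IJCAI 2011. Statement numbers refer to arXiv:1104.2788.

[6] J. K. Fichte and S. Szeider. Backdoors to normality for disjunctive logic programs. In *AAAI 2013*, pages 320–327. Full version: arXiv:1301.1391.

[7] J. K. Fichte and S. Szeider. Backdoor trees for answer set programming. In *ASPOCP 2017*.

[8] J. K. Fichte, A. Meier, and I. Schindler. Strong backdoors for default logic. arXiv:1602.06052, 2016.

[9] M. Gelfond and V. Lifschitz. Classical negation in logic programs and disjunctive databases. *New Generation Comput.*, 9(3/4):365–386, 1991.

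[10] G. Gottlob, F. Scarcello, and M. Sideri. Fixed-parameter complexity in AI and nonmonotonic reasoning. *Artificial Intelligence*, 138(1–2):55–86, 2002.

[11] C. Koch and N. Leone. Stable model checking made easy. In *IJCAI 1999*, pages 70–75.

[12] Z. Lonc and M. Truszczyński. Computing minimal models, stable models and answer sets. *Theory Pract. Log. Program.*, 6(4), 2006. arXiv:cs/0506104.

[13] M. H. van Emden and R. A. Kowalski. The semantics of predicate logic as a programming language. *J. ACM*, 23:733–742, 1976.

[14] R. Williams, C. Gomes, and B. Selman. Backdoors to typical case complexity. In *IJCAI 2003*, pages 1173–1178.
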